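\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator\OPT{OPT}
\newcommand{\PVC}{\textsc{$4$-Path-VC}}
\newcommand{\PVCapx}{\textsc{$4$-Path-VC-apx}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\Q}{\mathbb{Q}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{A Tight Approximation Algorithm for Hitting $4$-Vertex Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{$4$-path vertex cover} problem, we are given a graph with costs on its vertices and seek a cheapest set of vertices meeting every path on four vertices. The problem has an obvious $4$-approximation algorithm, and Camby, Cardinal, Chapelle, Fiorini, and Joret lowered the ratio to $3$ in 2014. We give a deterministic polynomial-time $2$-approximation algorithm for arbitrary graphs and arbitrary costs. This matches the lower bound inherited from vertex cover. The algorithm uses the local ratio technique. Its weighting combines the degree weights known from feedback vertex set with weighted stars, twins and distinguishers, which Fiorini, Joret, and Schaudt used for paths on three vertices. The same weighting gives the tight ratio $2$ for deleting vertices to obtain a graph of treedepth at most two.
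\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

All graphs considered here are finite, undirected, and without loops or parallel edges. By a $P_k$ in a graph we mean a path on $k$ vertices, \emph{not necessarily induced}. An instance of the \emph{$4$-path vertex cover problem} (\PVC) consists of a graph $G$ and costs $c : V(G) \to \Q_{\ge 0}$. The task is to find a set $X \subseteq V(G)$ of minimum cost such that $G - X$ has no $P_4$. In other words, every component of $G - X$ must be a star or a triangle.

Since the sets to be hit have four elements, ratio $4$ is immediate. In the other direction, the problem is at least as hard to approximate as \VC~\cite{BKKS}. Indeed, form $G$ by attaching a new leaf to each vertex of a graph $H$. Every vertex cover of $H$ meets all the $P_4$'s of $G$. Conversely, a set meeting all these paths becomes a vertex cover of $H$ once its new leaves are replaced by their neighbors. Hence every constant ratio below $2$ is UGC-hard~\cite{KR}, and even NP-hard by a recent preprint of OpenAI~\cite{OpenAI}. We prove that ratio $2$ can be attained.

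\begin{theorem} \label{thm:main}
There is a deterministic polynomial-time $2$-approximation algorithm for \PVC.
\end{theorem}

In Section~\ref{sec:conclusion} we obtain the same ratio for the variant in which $G - X$ must be a forest of stars.

\medskip
\paragraph{\bf Previous Work.}
Bre\v{s}ar, Kardo\v{s}, Katreni\v{c}, and Semani\v{s}in~\cite{BKKS} studied the problem of hitting all $P_k$'s for general $k$. The case $k = 2$ is \VC. For $k = 3$, Tu and Zhou~\cite{TZ} gave a $2$-approximation algorithm, and Fiorini, Joret, and Schaudt~\cite{FJS} later gave a much shorter one. The main subject of~\cite{FJS} is the problem of hitting \emph{induced} $P_3$'s, for which they obtained ratio $9/4$. Aprile, Drescher, Fiorini, and Huynh~\cite{ADFH} brought this down to $2$.

For $k = 4$, the best earlier ratio we know of on general graphs is $3$, achieved by the primal-dual algorithm of Camby, Cardinal, Chapelle, Fiorini, and Joret~\cite{CCCFJ}. Ratio $2$ was known in special cases, including cubic graphs~\cite{LT}, regular graphs~\cite{DMM}, and bipartite graphs~\cite{KMDS}. For large fixed $k$ and unit costs, Lee~\cite{Lee} gave an $O(\log k)$-approximation algorithm. We refer to Tu~\cite{Tu} for a survey.

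\medskip
\paragraph{\bf Our approach.}
We follow the plan of~\cite{FJS}. After merging twins, we look for a weighting under which \emph{every} inclusionwise minimal solution is within a factor $2$ of the optimum. We subtract a multiple of this weighting from the costs and recurse.

The weighting is easy to describe when $G$ has no triangle and has minimum degree at least $2$. It is
\begin{equation} \label{eq:simple}
w(v) := d(v) + \sum_{u \in N(v)} \frac{1}{d(u) - 1}\,.
\end{equation}
One should read~\eqref{eq:simple} as a sum of two parts. The first part gives weight $d(v) - 1$ to each vertex $v$, as in the $2$-approximation algorithms for feedback vertex set~\cite{BBF,CGHW}. The analysis of those algorithms uses that each vertex of a minimal solution has two neighbors outside the solution, and this fails for \PVC. The second part makes up the difference. For each vertex $u$, it consists of the weighted star of~\cite{FJS}, which has weight $d(u) - 1$ on $u$ and weight $1$ on each neighbor of $u$, divided by $d(u) - 1$. The reason we can add these stars is that the degree weights leave two units of slack for each star component that remains after deleting an optimal solution.

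Triangle components leave no such slack, and most of our work goes into handling them. Here we use a second idea from~\cite{FJS}. If two adjacent vertices are not true twins, then some third vertex distinguishes them. This distinguisher must be deleted whenever the two vertices survive in a triangle. We put extra weight on distinguishers, in amounts given by a fractional packing, and we treat true twins separately.

\section{Definitions and Preliminaries} \label{sec:prelim}

Let $G = (V,E)$ be a graph with $n$ vertices. We write $N(v)$, $N[v]$ and $d(v)$ for the neighborhood, closed neighborhood and degree of $v$ in $G$. For $U \subseteq V$, we denote by $e(U)$ the number of edges of the induced subgraph $G[U]$, and by $\chi^U$ the incidence vector of $U$. For $f \in \Q^V$, we let $f(U) := \sum_{v \in U} f(v)$. A \emph{leaf} is a vertex of degree $1$ in $G$, and its neighbor is a \emph{support}. The sets of leaves and supports are denoted by $L$ and $P$.

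A \emph{hitting set} is a set $X \subseteq V$ that meets every $P_4$, and $\OPT(G,c)$ is the least cost of a hitting set. The word \emph{minimal} always refers to inclusion. If $X$ is a hitting set, then every component of $G - X$ is a triangle or a star $K_{1,t}$ with $t \ge 0$. In each star component we fix one vertex that is adjacent to all the others and call it the \emph{center}. Thus every edge of a star component contains its center.

The \emph{tokens} of $X$ are the centers of $G - X$ together with the edges of $G[X]$. We write $\tau(X)$ for their number. We also let
$$
\xi^X := \chi^{V \setminus X} - \chi^X \in \{-1,1\}^V.
$$

Finally, a set $S \subseteq V$ is \emph{saturated} if every vertex outside $S$ is adjacent to a non-isolated vertex of $G[S]$. The complement $S$ of a minimal hitting set is saturated. Indeed, if a vertex $x \notin S$ had no such neighbor, then the component of $x$ in $G[S \cup \{x\}]$ would be a star, and $x$ could be removed from the hitting set.

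\section{Tools} \label{sec:tools}

\subsection{Twins and Distinguishers} \label{sec:twins}

Two leaves with the same neighbor are \emph{twin leaves}. They can be merged in the same way as true twins are merged in~\cite{FJS}.

\begin{lemma} \label{lem:twins}
Let $\ell,\ell'$ be twin leaves of a weighted graph $(G,c)$. Let $G' := G - \ell'$, and let $c'$ agree with $c$ on $V(G')$ except that $c'(\ell) := c(\ell) + c(\ell')$. Define the \emph{lift} of $X' \subseteq V(G')$ to be $X' \cup \{\ell'\}$ if $\ell \in X'$, and $X'$ otherwise. Then lifting is a cost-preserving bijection between the minimal hitting sets of $G'$ and those of $G$. In particular, $\OPT(G,c) = \OPT(G',c')$.
\end{lemma}

\begin{proof}
No $P_4$ contains both $\ell$ and $\ell'$, and exchanging these two vertices is an automorphism of $G$. This has two consequences. First, $X'$ is a hitting set of $G'$ if and only if its lift is a hitting set of $G$. Second, if a hitting set of $G$ contains exactly one of $\ell,\ell'$, then that vertex is redundant. So every minimal hitting set of $G$ is a lift. The lemma follows, since lifting preserves costs, and one set is contained in another exactly when the same holds for their lifts.
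\end{proof}

Call $G$ \emph{reduced} if it is nonempty, each of its vertices lies on a $P_4$, and it has no twin leaves. \emph{For the rest of Section~\ref{sec:tools}, the graph $G$ is reduced.} In particular, no component of $G$ has fewer than four vertices, and the edges containing a leaf form a matching of size $|L| = |P|$.

Let $ab \in E$. The vertices $a,b$ are \emph{true twins} if $N[a] = N[b]$. Otherwise there is a \emph{distinguisher} for $ab$, that is, a third vertex adjacent to exactly one of $a,b$. If $ab$ lies in a triangle component of $G - X$, then $X$ contains every distinguisher for $ab$.

Two configurations need separate treatment.
\begin{itemize}
\item A $4$-clique $K$ is \emph{lonely} if no vertex outside $K$ has two neighbors in $K$.
\item Consider a maximal set of at least two pairwise true twins, and let $B$ be their common closed neighborhood. If $|B| \ge 4$ and $B$ is not a $4$-clique, we call $B$ a \emph{book}. We fix two of the twins, say $a$ and $b$, and call $\{a,b\}$ the \emph{spine} of $B$. The other vertices of $B$ are its \emph{pages}.
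\end{itemize}
The spines of distinct books are disjoint. A book has at least two pages, and at least three if two of its pages are adjacent.

A vertex is \emph{ordinary} if it lies in a triangle, but in no lonely $4$-clique and in no book. For each $u \in V$, let $U_u$ consist of $u$ and all the vertices that lie in a triangle with $u$.

\begin{lemma} \label{lem:witness}
For every ordinary vertex $u$, one can find in polynomial time a vertex $z_u \in V$ with the following property. If $X$ is a hitting set and $z_u \notin X$, then some vertex or edge of $G[U_u]$ is a token of $X$.
\end{lemma}

\begin{proof}
Let $F := G[U_u] - u$. This graph is nonempty and has no isolated vertex. Say that an edge of $F$ is \emph{covering} if it shares a vertex with every edge of $F$.

Let $X$ be any hitting set with no token in $G[U_u]$. We will choose $z_u$ independently of $X$ and show that $z_u \in X$. The absence of tokens means that $X \cap U_u$ is stable and that $U_u$ contains no center. Hence every edge of $G[U_u] - X$ lies in a triangle component of $G - X$. We draw two conclusions.
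\begin{itemize}
\item[(a)] If $u \in X$, then $F$ is disjoint from $X$. So every component of $F$ is contained in a triangle component of $G - X$, and is a $K_2$ or a $K_3$.
\item[(b)] If $u \notin X$, then $u$ lies in a triangle component $\{u,a,b\}$ of $G - X$, because some vertex of $F$ is outside $X$. All vertices of $F - \{a,b\}$ are then in $X$. So $ab$ is a covering edge of $F$.
\end{itemize}

\noindent \emph{Case 1. $F$ is disconnected.} There is no covering edge, so $u \in X$ by~(b). We take $z_u := u$.\medskip

\noindent \emph{Case 2. $F$ is a single edge $ab$.} By (a) and (b), the edge $ab$ lies in a triangle component of $G - X$. If $ab$ has a distinguisher, we take it as $z_u$.

Suppose instead that $a,b$ are true twins. A common neighbor of $a,b$ other than $u$ is not in $F$, and so is not adjacent to $u$. If there were one, then $N[a]$ would be a book containing $u$. Thus there is none, and the triangle component is $\{u,a,b\}$. Since this triangle is not a component of $G$, the vertex $u$ has a further neighbor, which we take as $z_u$.\medskip

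\noindent \emph{Case 3. $F$ is a triangle.} Then $U_u$ is a $4$-clique, and it is not lonely. Let $z_u$ be a vertex outside $U_u$ with two neighbors in $U_u$. As $X \cap U_u$ is stable, three vertices of $U_u$ form a component of $G - X$. One of them is adjacent to $z_u$, so $z_u \in X$.\medskip

\noindent \emph{Case 4. $F$ is connected and is neither $K_2$ nor $K_3$.} By (a) we have $u \notin X$, so (b) applies. If some vertex of $F$ lies in no covering edge, we take it as $z_u$.

Otherwise the covering edges span $F$. They pairwise intersect and $F \ne K_3$, so they form a spanning star of $F$ with at least two edges. Let $a$ be the common vertex of these edges. Suppose that $F$ has an edge $bb'$ avoiding $a$. This edge meets every edge of the star, which forces $V(F) = \{a,b,b'\}$ and $F = K_3$. Hence $F$ is the star itself, and by (b) the edge $ua$ lies in a triangle component of $G - X$. If $u,a$ were true twins, then $N[u] = U_u$ would be a book. So $ua$ has a distinguisher, which we take as $z_u$.
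\end{proof}

\subsection{Degree Weights} \label{sec:degree}

We next evaluate the weights $d(v) - 1$, first against an arbitrary hitting set and then on a saturated set.

\begin{lemma} \label{lem:tokens}
Every hitting set $X$ satisfies
$$
\sum_{v \in V} (d(v) - 1)\, \xi^X(v) = n - 2\tau(X)\,.
$$
\end{lemma}

\begin{proof}
Let $S := V \setminus X$ and let $t$ be the number of star components of $G[S]$. Then $e(S) = |S| - t$ and $\tau(X) = t + e(X)$. Hence
$$
\sum_{v \in V} d(v)\,\xi^X(v) = \sum_{uv \in E} \bigl(\xi^X(u) + \xi^X(v)\bigr) = 2e(S) - 2e(X) = 2|S| - 2\tau(X)\,.
$$
It remains to subtract $\xi^X(V) = 2|S| - n$.
\end{proof}

\begin{lemma} \label{lem:representatives}
Let $S$ be saturated, and let $I$ be the set of isolated vertices of $G[S]$. There is a set $Y \subseteq S \setminus I$ such that
\begin{itemize}
\item[(i)] no two vertices of $Y$ have a common neighbor in $G$;
\item[(ii)] each $u \in Y$ has a neighbor $u' \in S$ such that $uu'$ lies in at most one triangle of $G$;
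\item[(iii)] $\sum_{v \in S} (d(v) - 1) \ge n - |Y| - |I \cap L|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A := S \setminus I$. Form a bipartite graph $\Gamma$ with $A$ on one side and a disjoint copy of $V \setminus I$ on the other. Join $u \in A$ to the copy of $v$ whenever $uv \in E$. Since $G$ has no edge between $A$ and $I$,
$$
|E(\Gamma)| = \sum_{u \in A} d(u) \qquad \text{and} \qquad |V(\Gamma)| = |A| + n - |I|\,.
$$
Every vertex of $V \setminus I$ has a neighbor in $A$, because $S$ is saturated. So every component of $\Gamma$ meets the side $A$. Let $Y$ contain exactly one vertex of the side $A$ from each component of $\Gamma$ that is a tree.

Two vertices of $A$ with a common neighbor in $G$ are in the same component of $\Gamma$, which proves (i). Each $u \in Y$ has a neighbor $u' \in A$ in $G$. Two common neighbors of $u$ and $u'$ would give a $4$-cycle of $\Gamma$ through $u$, which proves~(ii).

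Finally, $|E(\Gamma)| \ge |V(\Gamma)| - |Y|$. This reads $\sum_{u \in A} (d(u) - 1) \ge n - |I| - |Y|$. Adding $\sum_{u \in I} (d(u) - 1) \ge |I| - |I \cap L|$ gives (iii).
\end{proof}

\subsection{A $2$-Good Weighting} \label{sec:good}

Adapting the terminology of~\cite{FJS}, we say that a nonzero weighting $w : V \to \Q_{\ge 0}$ is \emph{$2$-good} if $w(X) \le 2\OPT(G,w)$ for every minimal hitting set $X$.

Lemma~\ref{lem:tokens} leaves a slack of $2\tau(X)$ with respect to $n$, while Lemma~\ref{lem:representatives} has a deficit of $|Y| + |I \cap L|$. We use the slack to cover the deficit by means of \emph{gadgets}. A gadget is an affine function of $f \in \Q^V$ whose linear coefficients are nonnegative. There are five kinds.
\begin{itemize}
\item[(G1)] For each vertex $v \notin L \cup P$ that lies in no triangle, the \emph{star gadget}
$$
f(v) + \frac{f(N(v)) - 1}{d(v) - 1}\,.
$$
\item[(G2)] For each leaf $\ell$, the \emph{leaf gadget} $1 + f(\ell)$.
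\item[(G3)] For each lonely $4$-clique $K$, the \emph{clique gadget}
$$
\sum_{a \in K :\; d(a) > 3} \bigl( f(a) + f(z_{K,a}) \bigr)\,,
$$
where $z_{K,a}$ is any fixed neighbor of $a$ outside $K$.
\item[(G4)] For each book, with set of pages $Q$, the \emph{book gadget}
$$
1 + \frac{f(Q) - 1}{|Q| - 1}\,.
$$
\item[(G5)] Let $O$ be the set of ordinary vertices $u$ with $U_u \cap P = \varnothing$, and let $p$ be an optimal solution of the packing problem
\begin{equation} \label{eq:packing}
\nu := \max \Bigl\{ \sum_{u \in O} p_u \;:\; p \ge 0, \ \sum_{u \in O :\; v \in U_u} p_u \le 1 \ \text{ for all } v \in V \Bigr\}\,.
\end{equation}
For each $u \in O$, the \emph{triangle gadget} is $p_u \cdot (1 + f(z_u))$, with $z_u$ as in Lemma~\ref{lem:witness}.
\end{itemize}
Let $g(f)$ denote the sum of all the gadgets. The next two lemmas show that $g$ stays within the slack and covers the deficit.

\begin{lemma} \label{lem:upper}
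Every hitting set $X$ satisfies $g(\xi^X) \le 2\tau(X)$.
\end{lemma}

\begin{proof}
We give each gadget shares of some vertices and edges of $G$.
\begin{itemize}
\item The star gadget of $v$ owns the vertex $v$.
\item The leaf gadget of $\ell$ owns the vertex $\ell$ and its support.
\item The clique gadget of $K$ owns the six edges of $G[K]$.
\item A book gadget with spine $\{a,b\}$ owns the vertices $a,b$, the edge $ab$, and one half of every other edge incident to $a$ or $b$.
\item The triangle gadget of $u$ owns a share $p_u$ of each vertex and each edge of $G[U_u]$.
\end{itemize}

We first check that the shares of any vertex or edge add up to at most $1$. A spine vertex lies in a triangle. It is not a support, since all its pages are adjacent to both vertices of the spine. It lies in no $U_u$ with $u \in O$, since all its neighbors lie in a book. Also, for $u \in O$, every vertex of $U_u$ lies in a triangle and is not a support. So no vertex is shared between gadgets of different kinds. Within one kind, the bound holds because the edges containing leaves form a matching, spines are disjoint, and $p$ is feasible for~\eqref{eq:packing}.

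Now consider the edges. Every triangle that uses an edge of a lonely $4$-clique $K$ is contained in $K$. So such an edge lies in no other $4$-clique, and in no $G[U_u]$ with $u$ ordinary. Moreover, $K$ contains no vertex $a$ of a spine $\{a,b\}$. Otherwise loneliness would force first $b$ and then all the pages into $K$, and the book $N[a]$ would equal $K$. Since spines also avoid the sets $U_u$ with $u \in O$, no edge is shared between gadgets of different kinds. The book gadgets own at most one half of an edge for each of its ends, and the triangle gadgets together own at most $1$ by~\eqref{eq:packing}.

It is now enough to show that the value of each gadget at $\xi := \xi^X$ is at most twice its total share of tokens. Put $S := V \setminus X$.\medskip

\noindent \emph{Star gadgets.} Since $\xi(N(v)) \le d(v)$, the value is at most $\xi(v) + 1$. This suffices if $v \in X$ or $v$ is a center. Otherwise, as $v$ lies in no triangle, it has exactly one neighbor in $S$. Then $\xi(N(v)) = 2 - d(v)$ and the value is~$0$.\medskip

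\noindent \emph{Leaf gadgets.} The value is $0$ if $\ell \in X$. If $\ell \in S$, the value is $2$, and either $\ell$ or its support is a center.\medskip

\noindent \emph{Clique gadgets.} A term $\xi(a) + \xi(z_{K,a})$ is positive only if $a, z_{K,a} \in S$, and then it equals $2$. The vertices $z_{K,a}$ are distinct because $K$ is lonely. So two positive terms would give a path $z_{K,a}\, a\, a'\, z_{K,a'}$ in $G[S]$, and the value is at most $2$. If some term is positive, then $|K \cap S| \le 2$, since a triangle with a pendant edge contains a $P_4$. In that case an edge of $G[K]$ is a token.\medskip

\noindent \emph{Book gadgets.} Let $\{a,b\}$ be the spine and let $j := |Q \cap S|$. The value is $2(j-1)/(|Q|-1)$, which is at most $2$. There is nothing to prove if $j \le 1$, so let $j \ge 2$. The spine and any two pages span a $P_4$, so we may assume that $b \in X$. If $a \in X$, then $ab$ is a token. If $a$ lies in a star component of $G[S]$, then $a$ is its center, because $j \ge 2$. The remaining possibility is that $a$ forms a triangle component with two pages. Then $j = 2$ and $|Q| \ge 3$, so the value is at most $1$. The edge from $b$ to a third page is a token, and the gadget owns half of it.\medskip

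\noindent \emph{Triangle gadgets.} The value is $0$ if $z_u \in X$. Otherwise it is $2p_u$, and $G[U_u]$ contains a token by Lemma~\ref{lem:witness}.
\end{proof}

\begin{lemma} \label{lem:lower}
Let $S$ be saturated, and let $I$ and $Y$ be as in Lemma~\ref{lem:representatives}. Then $g(\chi^S) \ge |Y| + |I \cap L|$.
\end{lemma}

\begin{proof}
All gadgets are evaluated at $\chi^S$, and (i), (ii) refer to Lemma~\ref{lem:representatives}.

The star gadget of $v$ has value at least $|Y \cap \{v\}|$. Indeed, if $v \notin I$, then $v$ has a neighbor in $S$ and the value is at least $\chi^S(v)$. If $v \in I$, then $v \notin Y$ and the value is $1 - 1/(d(v) - 1) \ge 0$.

The clique gadget of $K$ has value at least $|Y \cap K|$. Indeed, if $a \in K$ has degree $3$, then every edge at $a$ lies in two triangles, so $a \notin Y$ by (ii). Every vertex of $Y \cap K$ thus contributes at least $1$.

The gadget of a book $B$ has value at least $|Y \cap B|$. The value is nonnegative because $|Q| \ge 2$. Any two vertices of $B$ have a common neighbor, so $|Y \cap B| \le 1$ by (i). Suppose that $u \in Y \cap B$. Either $u$ is a page, or $u$ is in the spine and the neighbor $u'$ given by (ii) is a page, since the spine edge lies in at least two triangles. In both cases $S$ contains a page, and the value is at least $1$.

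Let $Y'$ be the set of vertices of $Y$ that have no star gadget and lie in no lonely $4$-clique and in no book. We have shown that the star, clique and book gadgets together have value at least $|Y \setminus Y'|$. The leaf gadgets have total value $|P| + |S \cap L|$, and the triangle gadgets have total value at least $\nu$. Since $Y'$ and $I$ are disjoint subsets of $S$, we have $|S \cap L| \ge |Y' \cap L| + |I \cap L|$. So it only remains to prove
\begin{equation} \label{eq:rest}
|Y' \setminus L| \le |P| + \nu\,.
\end{equation}

The sets $U_u$ with $u \in Y$ are pairwise disjoint. To see this, suppose that $v \in U_u \cap U_{u'}$ for distinct $u,u' \in Y$. If $v \notin \{u,u'\}$, then $v$ is a common neighbor of $u$ and $u'$. If $v \in \{u,u'\}$, then $u$ and $u'$ lie in a triangle and again have a common neighbor. Both contradict (i).

Consequently, at most $|P|$ vertices $u \in Y' \setminus L$ have $U_u \cap P \ne \varnothing$. Each vertex of $Y' \setminus L$ is a support or is ordinary, so all the others belong to $O$. Their incidence vector is feasible for~\eqref{eq:packing}, so there are at most $\nu$ of them. This proves~\eqref{eq:rest}.
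\end{proof}

We can now assemble the weighting.

\begin{lemma} \label{lem:good}
Given a reduced graph $G$, one can compute in polynomial time a nonzero weighting $w : V \to \Q_{\ge 0}$ such that $w(V \setminus S) \le 2\OPT(G,w)$ for every saturated set $S$. In particular, $w$ is $2$-good.
\end{lemma}

\begin{proof}
Define the weighting $w$ and the number $\beta$ by the identity
$$
\sum_{v \in V} w(v) f(v) - \beta = \sum_{v \in V} (d(v) - 1) f(v) + g(f) - n \qquad \text{for all } f \in \Q^V.
$$
Then $w(v) \ge d(v) - 1 \ge 0$ for all $v$, and $w \ne 0$ because $G$ has a $P_4$. The gadgets can be listed in polynomial time, after solving the linear program~\eqref{eq:packing}, which has at most $n$ variables and $n$ packing constraints.

Let $S$ be saturated and let $X^*$ be any hitting set. Lemmas~\ref{lem:representatives} and~\ref{lem:lower} show that the right-hand side of the identity is nonnegative at $f = \chi^S$. Lemmas~\ref{lem:tokens} and~\ref{lem:upper} show that it is nonpositive at $f = \xi^{X^*}$. Therefore
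$$
w(S) \ge \beta \ge w(V) - 2w(X^*)\,,
$$
that is, $w(V \setminus S) \le 2w(X^*)$.
\end{proof}

If $G$ has neither leaves nor triangles, then only star gadgets occur and $w$ is the weighting~\eqref{eq:simple}.

\section{Algorithm} \label{sec:algo}

Algorithm~\ref{algo} places Lemma~\ref{lem:good} in the recursive scheme of~\cite{FJS}. Its analysis uses the following form of the standard local ratio lemma; see~\cite{BBFR}.

\begin{lemma} \label{lem:localratio}
Let $c = c' + \lambda w$, where $c'$ and $w$ are nonnegative weightings of $G$ and $\lambda \ge 0$. If a hitting set $X$ satisfies $c'(X) \le 2\OPT(G,c')$ and $w(X) \le 2\OPT(G,w)$, then $c(X) \le 2\OPT(G,c)$.
\end{lemma}

\begin{proof}
For every hitting set $X^*$, we have $c(X) = c'(X) + \lambda w(X) \le 2c'(X^*) + 2\lambda w(X^*) = 2c(X^*)$.
\end{proof}

\begin{algorithm}
\caption{$\PVCapx(G,c)$} \label{algo}
\begin{algorithmic}[1]
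\REQUIRE a graph $G$ with costs $c : V(G) \to \Q_{\ge 0}$
\ENSURE a minimal hitting set $X$ of $G$
\IF{$G$ has no $P_4$}
  \STATE $X \leftarrow \varnothing$
\ELSIF{some vertex $u$ has cost $0$ or lies on no $P_4$}
  \STATE $X' \leftarrow \PVCapx(G - u, c|_{V(G - u)})$ \label{step:delete}
  \STATE $X \leftarrow X' \cup \{u\}$ if $G - X'$ has a $P_4$, and $X \leftarrow X'$ if not
\ELSIF{$G$ has twin leaves}
  \STATE form $(G',c')$ as in Lemma~\ref{lem:twins}
  \STATE $X \leftarrow$ the lift of $\PVCapx(G',c')$ \label{step:merge}
\ELSE
  \STATE $w \leftarrow$ the weighting of Lemma~\ref{lem:good}, scaled to be integral
  \STATE $\lambda \leftarrow \min \{ c(v)/w(v) : w(v) > 0 \}$
  \STATE $X \leftarrow \PVCapx(G, c - \lambda w)$ \label{step:subtract}
\ENDIF
\STATE return $X$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The calls in Steps~\ref{step:delete} and~\ref{step:merge} remove a vertex. The call in Step~\ref{step:subtract} creates a vertex of cost $0$, so it is followed by a call in Step~\ref{step:delete}. Hence there are at most $2n$ recursive calls.

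Each weighting $w$ depends only on the current graph and has encoding length polynomial in $n$. Step~\ref{step:subtract} multiplies a common denominator of the costs by one entry of $w$, and no cost ever exceeds the initial total cost. So all numbers have polynomial encoding length, and the algorithm runs in polynomial time.

We show by induction on the number of recursive calls that the output $X$ is a minimal hitting set with $c(X) \le 2\OPT(G,c)$. This is clear if $G$ has no $P_4$. Otherwise we distinguish three cases.\medskip

\noindent \emph{Case 1. Step~\ref{step:delete} is executed.} The set $X$ is a hitting set. Each vertex of $X'$ is needed already in $G - u$, and $u$ is added only when it is needed. So $X$ is minimal. If $u$ is added, then it lies on a $P_4$ and hence has cost $0$. Thus $c(X) = c(X') \le 2\OPT(G - u, c|_{V(G-u)}) \le 2\OPT(G,c)$.\medskip

\noindent \emph{Case 2. Step~\ref{step:merge} is executed.} Both assertions follow from the induction hypothesis and Lemma~\ref{lem:twins}.\medskip

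\noindent \emph{Case 3. Step~\ref{step:subtract} is executed.} Here $G$ is reduced, and $c' := c - \lambda w$ is nonnegative. By induction, $X$ is a minimal hitting set of $G$ with $c'(X) \le 2\OPT(G,c')$. Lemma~\ref{lem:good} gives $w(X) \le 2\OPT(G,w)$, and Lemma~\ref{lem:localratio} completes the proof.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have shown that paths on four vertices can be hit within the same factor $2$ as paths on two or three vertices. The proof of Lemma~\ref{lem:good} uses the minimality of a solution only through the fact that its complement is saturated. For this reason it also applies when triangles are forbidden along with $P_4$'s. The graphs that may remain are then the forests of stars, that is, the graphs of treedepth at most $2$.

\begin{theorem} \label{thm:stars}
There is a deterministic polynomial-time $2$-approximation algorithm for finding a minimum cost set $X \subseteq V(G)$ such that $G - X$ is a forest of stars.
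\end{theorem}

\begin{proof}
Run Algorithm~\ref{algo} with ``$P_4$ or triangle'' in place of ``$P_4$''. Lemmas~\ref{lem:twins} and~\ref{lem:localratio} hold with the same proofs, so we only have to supply a $2$-good weighting in the last branch.

If some component of $G$ is a triangle, put unit weights on it and zero weights elsewhere. Every minimal solution contains exactly one of its vertices, so this weighting is $2$-good. Otherwise every vertex of a triangle lies on a $P_4$, so $G$ is reduced, and we take the weighting $w$ of Lemma~\ref{lem:good}. The complement of a minimal solution $X$ is saturated, by the argument in Section~\ref{sec:prelim}. Every solution $X^*$ meets all the $P_4$'s. Hence $w(X) \le 2w(X^*)$.
\end{proof}

The reduction in Section~\ref{sec:intro} applies unchanged to this variant, so the ratio in Theorem~\ref{thm:stars} is tight as well.

We leave open whether ratio $2$ is attainable for paths on five vertices. There the remaining components can have more edges than vertices, so the analogue of Lemma~\ref{lem:tokens} has terms of the wrong sign.

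\end{document}
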